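\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\HK}{\mathbf{HK}}
\newcommand{\EE}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A square-root law for Hecke--Kiselman monoids]{A square-root law for the cardinalities\\ of Hecke--Kiselman monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hecke--Kiselman monoid $\HK_\Gamma$ of an oriented graph $\Gamma$ is finite exactly when $\Gamma$ is acyclic.
We determine its size, on the double logarithmic scale, for every such graph: if $\Gamma$ has $n$ vertices and $P$ directed paths, then
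\[
\sqrt P/n\le\log_2|\HK_\Gamma|\le 3n\sqrt P .
\]
This follows from finer bounds involving one binomial coefficient for each vertex.
They give $\log_2|\HK_\Gamma|$ up to a constant factor for all graphs of bounded depth, and for a continuum of families that includes Kiselman's semigroups.
They also give the double exponential growth rate for random acyclic graphs.

The resulting estimate $\log_2\log_2|\HK_\Gamma|=\frac12\log_2P+O(\log n)$ is essentially the best that an efficiently computable formula can achieve.
No such formula has bounded error unless $\mathrm P=\mathrm{NP}$, and none has error $O((\log n)^{1-\varepsilon})$ unless $\mathrm{NP}$ has quasi-polynomial time algorithms.
\end{abstract}
\maketitle

\section*{Introduction}

Hecke--Kiselman monoids were introduced by Ganyushkin and Mazorchuk~\cite{GM} as a common generalization of $0$-Hecke monoids and of a semigroup of operators that Kiselman had found in convexity theory~\cite{Ki}.
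For a simple oriented graph $\Gamma$ with vertex set $V$, the monoid in question is
\[
\HK_\Gamma=\left\langle V\;\middle|\;
\begin{aligned}
&v^2=v&&(v\in V),\\
&uvu=vuv=uv&&(u\to v),\\
&uv=vu&&(u,v\text{ not adjacent})
\end{aligned}\right\rangle .
\]
It is finite if and only if $\Gamma$ is acyclic~\cite{AD1}.
The complete acyclic graph on $n$ vertices gives Kiselman's semigroup $K_n$, whose structure was worked out by Kudryavtseva and Mazorchuk~\cite{KM}.

The size of these monoids depends strongly on the graph.
An oriented path gives a Catalan number~\cite{GM}.
Forsberg~\cite{Fo} treated other orientations of a path, and asked how to calculate $|\HK_\Gamma|$ in general.
At the other extreme, D'Andrea and Stella proved that $2^{-n/2}\log_2|K_n|$ converges along even and along odd $n$~\cite{DS1}.
They recently showed that the two limits differ~\cite{DS2}, and pointed to the asymptotic study of other finite Hecke--Kiselman monoids as a natural next step.
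Outside special families, even the order of growth does not seem to have been determined.

We show that one statistic of the graph governs the answer.
Throughout, logarithms are in base $2$, and a \emph{path} is a directed path with at least one vertex.
If $\Gamma$ is acyclic, with $n$ vertices and $P$ paths, then
\begin{equation}\label{eq:law}
\frac{\sqrt P}{n}\le\log|\HK_\Gamma|\le 3n\sqrt P .
\end{equation}
For $K_n$ one has $P=2^n-1$, which accounts for the exponent $n/2$ above.
For an oriented path one has $P=n(n+1)/2$, while the logarithm of the Catalan number is asymptotic to $2n$.
Thus both examples obey the same law.

Section~\ref{sec:words} collects our tools.
These are the canonical words of~\cite{KM}, extended to oriented graphs in~\cite{AD2,MO}, and an action by local updates of the kind introduced by Collina and D'Andrea~\cite{CD}.
We also show there that $P+1$ is the height of the suffix order on $\HK_\Gamma$, so that \eqref{eq:law} can be read as a relation between the size of the monoid and its height.

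In Section~\ref{sec:law} we prove \eqref{eq:law}.
Write $i_v$ and $o_v$ for the numbers of paths that end and start at $v$, respectively.
The main step is the estimate
\begin{equation}\label{eq:sandwich}
\max_{v\in V}\binom{i_v+o_v}{i_v}\le|\HK_\Gamma|\le\prod_{v\in V}\binom{i_v+o_v}{i_v}.
\end{equation}
Its upper half adapts the classical observation that an acyclic orientation is determined by its degree sequence, see~\cite{MT,KS}.
Path counts have appeared before in this subject, in Wiertel's formula for the Gelfand--Kirillov dimension in the infinite case~\cite{Wi}.
As applications, we exhibit for every $\lambda\in(1,2]$ a family with $\log|\HK_{\Gamma_n}|\asymp\lambda^{n/2}$, and we find the growth rate for random acyclic graphs.

In Section~\ref{sec:depth} we show that, when the length of paths is bounded, the upper bound in \eqref{eq:sandwich} gives $\log|\HK_\Gamma|$ up to a constant factor.
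One might hope for a formula of the same precision for all graphs.
Section~\ref{sec:hard} shows that, under the standard assumptions of complexity theory, no efficiently computable one exists.
More precisely, the polynomial factors in \eqref{eq:law} cannot be reduced to $2^{(\log n)^{1-\varepsilon}}$, whichever efficiently computable quantity replaces $\sqrt P$.
The proof builds on a theorem of Guruswami and Lee on hypergraph colourings~\cite{GL}.

We do not consider graphs with unoriented edges, and we do not compute leading constants such as those of~\cite{DS2}.

\section{Canonical words and the update action}\label{sec:words}

\subsection{Canonical words}
From now on $\Gamma$ is a finite acyclic oriented graph with $n\ge1$ vertices.
If $u\to v$, we call $u$ a \emph{predecessor} of $v$, and $v$ a \emph{successor} of $u$.
If $u\ne v$ and there is a path from $u$ to $v$, we call $u$ an \emph{ancestor} of $v$, and $v$ a \emph{descendant} of $u$.
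The path counts satisfy
\begin{equation}\label{eq:io}
i_v=1+\sum_{u\to v}i_u,\qquad o_v=1+\sum_{v\to u}o_u,\qquad P=\sum_vi_v=\sum_vo_v .
\end{equation}
Reversing words gives an anti-isomorphism between $\HK_\Gamma$ and the monoid of the opposite graph, and reversing arrows exchanges $i_v$ with $o_v$.
The word \emph{dually} refers to this symmetry.

A word in the alphabet $V$ is \emph{canonical} if any two occurrences of a letter $v$ are separated both by a predecessor and by a successor of $v$.
For an interval $J$ of positions in a word, let $N_v(J)$ be the number of occurrences of $v$ in $J$.
The next lemma is standard~\cite{KM,AD2}.

\begin{lemma}\label{lem:canonical}
If the word $w$ contains no predecessor of $v$, then $vwv=vw$ in $\HK_\Gamma$.
Every element of $\HK_\Gamma$ is represented by a canonical word.
In a canonical word one has
\begin{equation}\label{eq:local}
N_v(J)\le1+\sum_{u\to v}N_u(J)
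\end{equation}
for every interval $J$, and each letter $v$ occurs at most $\min(i_v,o_v)$ times.
\end{lemma}

\begin{proof}
If the letter $x$ is not a predecessor of $v$, then $vxv=vx$.
So $vwv=vw$ implies $vwxv=vwvxv=vwvx=vwx$, and the first claim follows by induction.
Dually, $vwv=wv$ if $w$ contains no successor of $v$.
Hence a shortest representative of an element is canonical.
Inequality \eqref{eq:local} is immediate from the definition.
Together with \eqref{eq:io} it bounds the number of occurrences of $v$ by $i_v$, and dually by $o_v$.
\end{proof}

\subsection{Inputs and readings}
Starting from the sources, define sets of \emph{values} by
\[
\mathcal T_v=\{*\}\sqcup\prod_{u\to v}\mathcal T_u ,
\]
an empty product being a one-point set.
A \emph{state} is an element $(\sigma_v)\in\prod_v\mathcal T_v$.
The letter $v$ acts on states by overwriting $\sigma_v$ with the tuple $(\sigma_u)_{u\to v}$, and words act from left to right.

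This is an action of $\HK_\Gamma$.
Indeed, letters act as idempotents, and non-adjacent letters commute.
If $u\to v$, then the last letter of $uvu$ changes nothing, while the value written by the first letter of $vuv$ is overwritten without being used.
We always start from the state in which all values are $*$.
The \emph{final state} of a word then depends only on the element that it represents.

\begin{definition}
An occurrence of $v$ in a word is \emph{active} if it is the first one, or if an active occurrence of a predecessor of $v$ lies between it and the previous occurrence of $v$.
Dually, it is \emph{visible} if it is the last one, or if a visible occurrence of a successor of $v$ lies between it and the next occurrence of $v$.

An \emph{input} of $v$ is an active occurrence of a predecessor of $v$.
A \emph{reading} of $v$ is either a visible occurrence of a successor of $v$, or the end of the word.
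\end{definition}

The inputs of $v$ depend only on the subword formed by the ancestors of $v$, and so do the values of these ancestors.
The readings of $v$ depend only on the subword formed by its descendants.

\begin{lemma}\label{lem:read}
Consider the action of a word.
\begin{enumerate}
\item[(a)] An occurrence changes the state if and only if it is active, and no vertex returns to a value that it has left.
The tuple $(\sigma_u)_{u\to v}$ changes exactly at the inputs of $v$, and never returns to an earlier value.
\item[(b)] The value of $v$ at its $j$-th reading is obtained from the final state by a sequence of coordinate projections, which depends only on $j$ and on the subword formed by the descendants of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we use induction from the sources.
The claims about the predecessors of $v$ imply the claim about the tuple $(\sigma_u)_{u\to v}$.
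The values of $v$ are $*$, followed by the values of this tuple at the successive occurrences of $v$.
This gives the claims about $v$.

For (b), we first show that the value written by a visible occurrence of $u$ is obtained by projections that depend only on the subword formed by $u$ and its descendants.
For the last occurrence, this value is the $u$-coordinate of the final state.
Otherwise, it is the $u$-coordinate of the tuple written by the next visible occurrence of a successor of $u$, and we conclude by induction from the sinks.
Now the value of $v$ at a reading is the $v$-coordinate either of the final state, or of the tuple written by a visible occurrence of a successor of $v$.
\end{proof}

\begin{lemma}\label{lem:full}
Suppose that $A\subset V$ contains all predecessors of its elements.
Then there is a word in the alphabet $A$ in which each $u\in A$ occurs $i_u$ times, and all occurrences are active.
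Dually, if $A$ contains all successors of its elements, there is a word in which each $u\in A$ occurs $o_u$ times, and all occurrences are visible.
\end{lemma}

\begin{proof}
Insert the letters one at a time, each after all of its ancestors.
Put one copy of $u$ at the beginning of the word, and one immediately after each occurrence of a predecessor of $u$.
These copies are active, later insertions do not affect this, and there are $i_u$ of them by \eqref{eq:io}.
\end{proof}

\subsection{The height of the suffix order}
As a quotient of $K_n$, which is finite and $\mathcal J$-trivial~\cite{KM}, the monoid $\HK_\Gamma$ is $\mathcal J$-trivial.
It is therefore partially ordered by setting $x\le y$ when $y\in\HK_\Gamma\,x$.
For $K_n$, the longest chains in this \emph{suffix order} have $2^n$ elements~\cite{DS2}.

\begin{proposition}
The longest chains in the suffix order of $\HK_\Gamma$ have $P+1$ elements.
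\end{proposition}

\begin{proof}
Dually, we may work with right multiplication.
Every chain is contained in one of the form $1<v_1<v_1v_2<\dots<v_1\cdots v_m$.
By Lemma~\ref{lem:canonical}, any two occurrences of $v$ in $v_1\cdots v_m$ are separated by a predecessor of $v$.
Hence $v$ occurs at most $i_v$ times, and $m\le P$.
Conversely, Lemma~\ref{lem:full} with $A=V$ gives a word of length $P$.
Its prefixes have distinct final states, by Lemma~\ref{lem:read}(a).
\end{proof}

\section{Binomial bounds and the square-root law}\label{sec:law}

\subsection{One binomial coefficient for each vertex}
Set
\[
m_v=\min(i_v,o_v),\qquad B_v=\binom{i_v+o_v}{i_v}=\sum_{k\ge0}\binom{i_v}k\binom{o_v}k .
\]
We shall use the elementary bounds
\begin{equation}\label{eq:Bbounds}
2^{m_v}\le B_v\le\min\left\{(i_v+o_v)^{m_v},\ \Bigl(\frac{e(i_v+o_v)}{m_v}\Bigr)^{m_v}\right\}.
\end{equation}

The \emph{score} of an occurrence of $v$ in a word is the pair of integers that count the earlier occurrences of predecessors of $v$ and of successors of $v$.
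In a canonical word, both coordinates increase strictly from one occurrence of $v$ to the next.
By Lemma~\ref{lem:canonical} and \eqref{eq:io}, the scores of $v$ are then encoded by two sets
\[
I_v\subset\{0,\dots,i_v-1\},\qquad O_v\subset\{0,\dots,o_v-1\}.
\]
Each of them has as many elements as there are occurrences of $v$.

\begin{lemma}\label{lem:score}
Two words in which every letter has the same sequence of scores represent the same element.
In particular, the element represented by a canonical word is determined by the family $(I_v,O_v)_{v\in V}$.
\end{lemma}

\begin{proof}
Let $w,w'$ be two such words, and argue by induction on their common length.
Write $w=vw_1$.
The first occurrence of $v$ in $w'$ has score $(0,0)$, so it is preceded only by letters that are not adjacent to $v$.
Moving it to the front changes neither the element nor any score, and we may assume that $w'=vw_1'$.
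Deleting an initial $v$ removes the first score of $v$, and lowers by one a fixed coordinate of all scores of each neighbour of $v$.
Thus $w_1$ and $w_1'$ have the same scores.
\end{proof}

\begin{theorem}\label{thm:sandwich}
For every acyclic oriented graph $\Gamma$,
\[
\max_{v\in V}B_v\le|\HK_\Gamma|\le\prod_{v\in V}B_v .
\]
\end{theorem}

\begin{proof}
There are at most $B_v$ possibilities for the pair $(I_v,O_v)$, so the upper bound follows from Lemmas~\ref{lem:canonical} and~\ref{lem:score}.

For the lower bound, fix $v$ and write $i=i_v$, $o=o_v$.
Apply Lemma~\ref{lem:full} to the ancestors of $v$.
The resulting word contains $i-1$ inputs of $v$.
Cutting it just before each of them, we write it as $\alpha_1\cdots\alpha_i$.
By Lemma~\ref{lem:read}(a), the occurrences of $v$ in
\[
\alpha_1v\,\alpha_2v\cdots\alpha_iv
\]
write pairwise distinct values $t_1,\dots,t_i$, all different from $t_0=*$.
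Dually, the descendants of $v$ give a word $\beta$ with $o-1$ visible occurrences of successors of $v$.
Cutting it just after each of them, we write $\beta=\beta_1\cdots\beta_o$.

Choose integers $0\le e_1\le\dots\le e_o\le i$.
Insert $\beta_1,\dots,\beta_o$, in this order, into the displayed word.
The block $\beta_j$ goes after the $e_j$-th occurrence of $v$ and before $\alpha_{e_j+1}$; if $e_j=0$ it goes before $\alpha_1$.
Discard everything that follows $\beta_o$.

In the resulting word the descendants of $v$ form the subword $\beta$, whatever our choice, and the value of $v$ at its $j$-th reading is $t_{e_j}$.
By Lemma~\ref{lem:read}(b), the final state determines $e_1,\dots,e_o$.
We have therefore constructed $\binom{i+o}{o}$ distinct elements.
\end{proof}

\subsection{The total number of paths}

\begin{theorem}\label{thm:law}
If $\Gamma$ is an acyclic oriented graph with $n$ vertices and $P$ paths, then
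\[
\frac{\sqrt P}{n}\le\log|\HK_\Gamma|\le3n\sqrt P .
\]
In particular, $\bigl|\log\log|\HK_\Gamma|-\frac12\log P\bigr|\le\log(3n)$.
\end{theorem}

\begin{proof}
The number of paths through $v$ is $i_vo_v$, which is therefore at most $P$.
Hence
\[
B_v\le\sum_{k\ge0}\frac{(i_vo_v)^k}{k!^2}\le e^{2\sqrt{i_vo_v}}\le2^{3\sqrt P},
\]
and Theorem~\ref{thm:sandwich} gives the upper bound.

Put $M=\max_vm_v$.
Theorem~\ref{thm:sandwich} and \eqref{eq:Bbounds} give $\log|\HK_\Gamma|\ge M$, so it suffices to prove that $P\le n^2M^2$.
Let $V^-$ be the set of vertices with $i_v\le o_v$, and let $V^+$ be its complement.
Along an arrow, $i_v$ increases and $o_v$ decreases.
Thus every path consists of a path in $V^-$ followed by a path in $V^+$, one of which may be absent.
At most $M$ paths end at any given vertex of $V^-$, and at most $M$ paths start at any given vertex of $V^+$.
Consequently
\[
P+1\le(1+|V^-|M)(1+|V^+|M)\le(1+nM/2)^2 .
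\]
This gives $P\le n^2M^2$ when $nM\ge2$.
In the remaining case $n=P=1$.
\end{proof}

\subsection{Distance graphs and random graphs}
Let $D$ be a set of at least two positive integers, possibly infinite.
Define $\Gamma_n(D)$ on $\{1,\dots,n\}$ by letting $u\to v$ when $v-u\in D$.

\begin{corollary}\label{cor:distance}
Let $\lambda\in(1,2]$ be the solution of $\sum_{k\in D}\lambda^{-k}=1$.
Then $\log|\HK_{\Gamma_n(D)}|\asymp\lambda^{n/2}$, with implied constants depending only on $D$.
\end{corollary}

\begin{proof}
Let $c_t$ be the number of compositions of $t$ with parts in $D$, so that $i_v=c_0+\dots+c_{v-1}$.
By the renewal theorem~\cite[Chapter XIII]{Fe}, $c_t\lambda^{-t}$ has a finite positive limit along the multiples of $\gcd D$, and it vanishes elsewhere.
Hence $i_v\asymp\lambda^v$ and $o_v=i_{n+1-v}\asymp\lambda^{n-v}$.
By \eqref{eq:Bbounds}, a vertex at distance $j$ from $n/2$ has $\log B_v=O((1+j)\lambda^{n/2-j})$, and a central vertex has $\log B_v\asymp\lambda^{n/2}$.
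Now apply Theorem~\ref{thm:sandwich}.
\end{proof}

Kiselman's semigroups correspond to $D=\{1,2,3,\dots\}$ and $\lambda=2$, while $D=\{1,2\}$ gives the golden ratio.
Every $\lambda\in(1,2)$ also occurs, as one sees from the greedy expansion of $1$ in base $\lambda$.

Next fix $p\in(0,1]$.
For each pair $u<v$ of positive integers, draw the arrow $u\to v$ independently with probability $p$.
Let $\Gamma_{n,p}$ be the graph induced on $\{1,\dots,n\}$.

\begin{corollary}
There is a constant $\gamma(p)$, with $p\le\gamma(p)\le\log(1+p)$, such that almost surely
\[
\lim_{n\to\infty}\frac1n\log\log|\HK_{\Gamma_{n,p}}|=\frac{\gamma(p)}2 .
\]
\end{corollary}

\begin{proof}
Let $Z_{a,b}-1$ be the number of paths within $\{a+1,\dots,b\}$.
Splitting paths gives $Z_{a,c}\le Z_{a,b}Z_{b,c}$ for $a\le b\le c$.
By Kingman's subadditive ergodic theorem~\cite{Kin}, $n^{-1}\log Z_{0,n}$ converges almost surely and in mean to a constant $\gamma(p)$.
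Theorem~\ref{thm:law} then gives the stated limit.

We have $\Ex Z_{0,n}\le1+p^{-1}(1+p)^n$, so Jensen's inequality gives $\gamma(p)\le\log(1+p)$.
On the other hand, $Z_{0,v}=Z_{0,v-1}+i_v$.
The ratio $i_v/Z_{0,v-1}$ lies in $[0,1]$ and, by \eqref{eq:io}, has mean at least $p$.
Since $\log(1+x)\ge x$ on $[0,1]$, we obtain $\Ex\log Z_{0,n}\ge pn$.
\end{proof}

\section{Graphs of bounded depth}\label{sec:depth}

The lower bound in Theorem~\ref{thm:sandwich} uses a single vertex.
The following lemma allows many vertices to contribute at once.
An \emph{antichain} is a set of vertices none of which is an ancestor of another.

\begin{lemma}\label{lem:antichain}
Let $U$ be an antichain and $w$ a word with no letter in $U$.
For each $v\in U$ choose some of the readings of $v$ in $w$.
Let $c_j(v)$ be the number of inputs of $v$ between the $j$-th chosen reading and the previous one, or the beginning of $w$ if $j=1$.
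Then
\[
|\HK_\Gamma|\ge\prod_{v\in U}\prod_j\bigl(1+c_j(v)\bigr).
\]
\end{lemma}

\begin{proof}
For each $v$ and $j$, insert one copy of $v$ in the corresponding interval, after exactly $e_j(v)$ of its inputs, where $0\le e_j(v)\le c_j(v)$.
Since $U$ is an antichain, the subwords formed by the ancestors and by the descendants of each $v\in U$ are unchanged.
By Lemma~\ref{lem:read}(a), the value of $v$ at the $j$-th chosen reading determines $e_j(v)$.
By Lemma~\ref{lem:read}(b), the final state determines that value.
\end{proof}

The \emph{depth} of $\Gamma$ is the number of vertices in a longest path.

\begin{theorem}\label{thm:depth}
If $\Gamma$ has depth $d$, then
\[
(16d)^{-8d}\sum_{v\in V}\log B_v\le\log|\HK_\Gamma|\le\sum_{v\in V}\log B_v .
\]
\end{theorem}

\begin{proof}
Only the lower bound is new.
An isolated vertex contributes a factor $2$ to both $|\HK_\Gamma|$ and $\prod B_v$, so we assume that there are none.

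Call \emph{rank} of $v$ the number of vertices in a longest path ending at $v$.
Sorting the vertices by rank, and by whether $i_v\ge o_v$, partitions $V$ into at most $2d$ antichains.
One of them, say $U$, satisfies
\begin{equation}\label{eq:U}
\sum_{v\in U}\log B_v\ge\frac1{2d}\sum_{v\in V}\log B_v .
\end{equation}
Passing to the opposite graph if necessary, we may assume that $i_v\ge o_v$ for all $v\in U$.
As no vertex is isolated, it follows that $i_v\ge2$ on $U$.

Let $A$ be the set of ancestors of elements of $U$, and $A'$ the set of their descendants.
The sets $A$, $U$, $A'$ are pairwise disjoint.
Put $\eta=1/(16d)$ and $\kappa=\eta^d$, and define
\[
r_u=\eta\Bigl(1+\sum_{x\to u}r_x\Bigr)\quad(u\in A),\qquad
r_u=\eta\Bigl(1+\sum_{u\to x}r_x\Bigr)\quad(u\in A').
\]
Then $r_u\ge\kappa i_u$ on $A$, and $r_u\ge\kappa o_u$ on $A'$.
Form a random word $w$ by letting each $u\in A\cup A'$ occur at the points of an independent Poisson process of rate $r_u$ on $[0,1]$.

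Let $u\in A$ have rank $j$.
We claim that an occurrence of $u$ added at any given time $t$ is inactive with probability at most $2\eta j$, which is at most $1/8$.
Put $R=\sum_{x\to u}r_x$, and look at the last occurrence before $t$ of either $u$ or a predecessor of $u$.
If there is none, the added occurrence is active.
The probability that it exists and is an occurrence of $u$ equals
\[
\int_0^tr_ue^{-(r_u+R)t'}\,dt'\le\frac{r_u}{\max(1,R)}\le2\eta .
\]
Otherwise it is an occurrence of a predecessor, and the added occurrence is active whenever this one is.
Conditioning on its time and letter leaves the earlier part of the processes unaffected, so the claim follows by induction on $j$.

Fix $v\in U$ and a subinterval of $[0,1]$.
The number of occurrences of predecessors of $v$ in it is a Poisson variable; let $\tau$ be its mean.
Let $Y$ be the number of inputs of $v$ in the subinterval.
The claim and Mecke's formula~\cite[Theorem 4.1]{LP} give $\Ex Y\ge7\tau/8$, while $\Ex Y^2\le\tau^2+\tau$.
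By Cauchy--Schwarz, $(3\tau/8)^2\le(\tau^2+\tau)\Prob(Y>\tau/2)$, whence
\begin{equation}\label{eq:PZ}
\Prob(Y>\tau/2)\ge\frac{\tau}{8(1+\tau)}\ge\frac{\kappa}{40}\qquad\text{if }\tau\ge\kappa/4 .
\end{equation}
The dual statement holds for visible occurrences of successors of $v$.

Divide $[0,1]$ into $2o_v$ equal cells.
For $1\le j\le o_v$, let $Y_j$ be the number of inputs of $v$ in cell $2j-1$.
Let $\rho_j$ be $1$ if cell $2j$ contains a reading of $v$, and $0$ otherwise, the end of the word being assigned to the last cell.
The variables $Y_j$ and $\rho_j$ are independent, since one depends only on $A$ and the other only on $A'$.

For $Y_j$ we have $\tau\ge\kappa(i_v-1)/(2o_v)\ge\kappa i_v/(4o_v)$.
By \eqref{eq:PZ} and the concavity of the logarithm,
\[
\Ex\log(1+Y_j)\ge\frac\kappa{40}\log\Bigl(1+\frac{\kappa i_v}{8o_v}\Bigr)\ge\frac{\kappa^2}{320}\log\Bigl(1+\frac{i_v}{o_v}\Bigr).
\]
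Also $\Ex\rho_j\ge\kappa/40$.
This is trivial if $o_v=1$.
Otherwise it follows from the dual of \eqref{eq:PZ}, because $\kappa(o_v-1)/(2o_v)\ge\kappa/4$.
Finally, \eqref{eq:Bbounds} gives $\log B_v\le3o_v\log(1+i_v/o_v)$.
Altogether,
\[
\Ex\sum_{j=1}^{o_v}\rho_j\log(1+Y_j)\ge\frac{\kappa^3}{38400}\log B_v .
\]
Apply Lemma~\ref{lem:antichain} to $w$, choosing one reading in each even cell that contains one, and take expectations.
By \eqref{eq:U}, we obtain the lower bound with the constant $\kappa^3/(76800\,d)$, which is at least $(16d)^{-8d}$.
\end{proof}

\section{The error term is essentially optimal}\label{sec:hard}

\subsection{From hypergraphs to acyclic graphs}
The number $P$ is computed in polynomial time from \eqref{eq:io}.
Thus Theorem~\ref{thm:law} estimates $\log\log|\HK_\Gamma|$ efficiently, with error $O(\log n)$.
We now show that one cannot do much better.

Fix $q=100$ and $s=q^2$.
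We consider $s$-uniform hypergraphs $(\Xi,\EE)$, in which an edge may be listed several times.
We use the following case of a theorem of Guruswami and Lee~\cite[Theorem 1.1]{GL}, obtained by setting both of its parameters $Q$ and $k$ equal to $q$.\footnote{Its soundness statement says that every set of vertices of measure at least $1/2$ contains a constant fraction of the edges, which implies (N).
Repeated vertices within an edge and weights on the edges can be removed at the cost of decreasing $\delta$.
For the former, replace each vertex by $2s$ copies and spread the weight of an edge evenly over all choices of distinct copies; a $2$-colouring of the copies induces one of the vertices by majority.
For the latter, list an edge of probability $\pi$ exactly $\lceil\pi|\EE|\rceil$ times.}

\begin{proposition}[Guruswami--Lee]\label{prop:GL}
There is $\delta\in(0,1]$ such that it is $\mathrm{NP}$-hard to distinguish between the following properties of an $s$-uniform hypergraph.
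\begin{enumerate}
\item[(Y)] The vertices can be coloured with $q$ colours so that every edge has at least $q-1$ vertices of each colour.
\item[(N)] Every colouring with two colours leaves at least $\delta|\EE|$ edges monochromatic.
\end{enumerate}
\end{proposition}

Given a hypergraph and an integer $h\ge1$, put $T=s^h$ and build an acyclic graph $\Gamma_h$ as follows.
\begin{enumerate}
\item There is one vertex, called a \emph{node}, for each sequence $x$ of at most $h$ edges.
Its \emph{level} is the length of the sequence, and the empty sequence is the \emph{root}.
\item For each node $x$ of level less than $h$ and each $\xi\in\Xi$, add a vertex $y_{x,\xi}$ and an arrow $x\to y_{x,\xi}$.
\item For each such $x$ and each $S\in\EE$, add a path $z_1\to\dots\to z_{2q}$, called a \emph{queue}.
Its last vertex is the node $xS$, and its other vertices are new.
Add arrows $y_{x,\xi}\to z_1$ for all $\xi\in S$.
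\item Add vertices $b,c_1,\dots,c_T$ and arrows $b\to c_t$ for all $t$.
\item Let $n_0$ be the number of vertices so far.
For each node $x$ of level $h$, add $n_0^2$ vertices $a$, called \emph{probes}, with arrows $x\to a\to b$.
\end{enumerate}
The number of probes is $\Lambda=n_0^2|\EE|^h$, and $\Gamma_h$ has $n\le2n_0^3$ vertices.

Each node of level $h$ can change its value about $T$ times, and the vertex $b$ provides about $T$ readings to all probes at once.
The size of the monoid thus depends on whether these nodes can be synchronized.
We shall see that they can in case (Y), whereas in case (N) a fixed proportion is lost at each level.

\subsection{The lower bound in case (Y)}

\begin{lemma}\label{lem:yes}
If \textup{(Y)} holds, then $\log|\HK_{\Gamma_h}|\ge\Lambda T$.
\end{lemma}

\begin{proof}
We write a word from left to right.
Call a vertex \emph{charged} if an occurrence of it written at the current position would be active.
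Initially all vertices are charged.
Writing a charged vertex discharges it and charges its successors.

The \emph{load} of a queue is its number of charged vertices.
We keep all queues \emph{packed}: whenever some $z_k$ with $k<2q$ is charged and $z_{k+1}$ is not, we immediately write $z_k$.
This preserves the load and moves the charges to the end of the queue.
Consider the queue ending at $xS$.
Writing a charged vertex $y_{x,\xi}$ with $\xi\in S$ raises its load by one, unless the load is already $2q$.
If the load is positive, then $xS$ is charged, and writing it lowers the load by one.

Fix a colouring as in (Y).
A \emph{round of level $j$} begins by writing all nodes of level $j$.
If $j=h$, it then writes $b\,c_t$, where $t$ is the first index not yet used.
If $j<h$, it continues with $q$ \emph{phases}, one for each colour, in a fixed order.
In a phase we write all $y_{x,\xi}$ with $x$ of level $j$ and $\xi$ of the given colour, and then perform $q$ rounds of level $j+1$.
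Our word $w$ is a single round of level $0$.
It contains exactly $s^h=T$ rounds of level $h$.

We claim that every node is charged whenever it is written.
This is clear for the root.
Assume it for the node $x$.
Then each $y_{x,\xi}$ is charged whenever it is written.
Let $A_k$ be the number of vertices of $S$ that have the colour of the $k$-th phase at the level of $x$.
Let $C_k$ be the load of the queue ending at $xS$ just before the $q$ rounds of that phase.
Then $C_1=2q$ and, as long as $C_k\ge q$,
\[
C_{k+1}=\min(2q,\;C_k-q+A_{k+1}).
\]
Each term $A_k-q$ is at least $-1$, and any $q$ consecutive terms sum to zero.
Hence every sum of consecutive terms is at least $-(q-1)$.
Summing from the last phase in which the load was $2q$, we find $C_k>q$ for all $k$.
This proves the claim for $xS$.

Every occurrence of $b$ in $w$ is visible, because it is followed by the only occurrence of some $c_t$.
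So each probe has $T$ readings, each preceded by an input in the same round of level $h$.
The probes form an antichain and do not occur in $w$.
Lemma~\ref{lem:antichain} gives $|\HK_{\Gamma_h}|\ge2^{\Lambda T}$.
\end{proof}

\subsection{The upper bound in case (N)}
Assume (N), put $\theta=1-\delta/32$, and fix a canonical word for $\Gamma_h$.
For an interval $J$ of positions write $\nu(J)=N_b(J)$.

A probe $a$ \emph{marks} an occurrence of $b$ if $a$ occurs between it and the previous occurrence of $b$, or the beginning of the word if there is none.
Let $\mu_a(J)$ be the number of occurrences in $J$ marked by $a$.
For a node $x$, let $\mu_x(J)$ be the average of $\mu_a(J)$ over the probes that descend from $x$.
All of these functions are additive in $J$.
If $x$ has level less than $h$, then $\mu_x$ is the average of $\mu_{xS}$ over $S\in\EE$.

\begin{lemma}\label{lem:decay}
For every node $x$ of level $h-k$ and every interval $J$,
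\[
\mu_x(J)\le\theta^k\sqrt{s^k\,(N_x(J)+2)\,\nu(J)} .
\]
\end{lemma}

\begin{proof}
If $k=0$ and $x\to a$, then $\mu_a(J)\le\nu(J)$, and \eqref{eq:local} gives $\mu_a(J)\le N_a(J)+1\le N_x(J)+2$.
The geometric mean of these bounds proves the claim.

Now let $k\ge1$, and put
\[
n_S(J')=\sum_{\xi\in S}N_{y_{x,\xi}}(J'),\qquad L=2q+2,\qquad C=\theta^{k-1}s^{(k-1)/2}.
\]
Applying \eqref{eq:local} along a queue gives $N_{xS}(J')\le n_S(J')+2q$.
By induction, every interval $J'$ therefore satisfies
\begin{equation}\label{eq:child}
\mu_{xS}(J')\le C\sqrt{(n_S(J')+L)\,\nu(J')} .
\end{equation}
Write $t=N_x(J)$ and $\nu=\nu(J)$; we may assume that $\nu>0$.
Set
\[
W=\sqrt{s(t+2)\nu},\qquad\alpha=\frac{W}{s(t+2)}=\frac\nu W .
\]
We have to show that $\mu_x(J)\le\theta CW$.

Deleting the occurrences of $x$ splits $J$ into $t+1$ possibly empty intervals, which we call \emph{periods}.
By \eqref{eq:local}, each $y_{x,\xi}$ occurs at most once in each period.
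A period $\Pi$ is \emph{heavy} if $\nu(\Pi)\ge\nu/(2(t+2))$.
The heavy periods together contain at least $\nu/2$ occurrences of $b$.

In a heavy period $\Pi$, let $\omega$ be the $\lceil\nu(\Pi)/2\rceil$-th occurrence of $b$.
The initial segment of $\Pi$ ending at $\omega$ and the final segment starting at $\omega$ each contain at least $\nu(\Pi)/2$ occurrences of $b$.
Colour $\xi\in\Xi$ red if $y_{x,\xi}$ occurs in the initial segment, and blue otherwise.
If the edge $S$ is monochromatic, then one of the two segments, say $H$, satisfies
\[
n_S(H)=0,\qquad\nu(H)\ge\nu(\Pi)/2 .
\]
We call $H$ the \emph{hole} of $S$ in $\Pi$.
By (N), each heavy period contains a hole for at least $\delta|\EE|$ edges.

Fix $S$, and suppose that it has $g$ holes in $J$.
Their complement in $J$ consists of at most $g+1$ intervals.
Apply \eqref{eq:child} to each of these intervals together with the inequality $2\sqrt{XY}\le\alpha X+Y/\alpha$.
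Apply it to each hole together with $2\sqrt{XY}\le2\alpha X+Y/(2\alpha)$.
Adding up, we obtain
\[
\frac2C\,\mu_{xS}(J)\le\alpha\bigl(n_S(J)+L\bigr)+\frac\nu\alpha+\sum_H\Bigl(3\alpha L-\frac{\nu(H)}{2\alpha}\Bigr),
\]
where the sum is over the holes of $S$.
Since $n_S(J)\le s(t+1)$ and $L\le s$, the first two terms add up to at most $2W$.
For a hole $H$ in the heavy period $\Pi$, we use $6L/s\le1/8$ to get
\[
3\alpha L-\frac{\nu(H)}{2\alpha}\le\Bigl(\frac{6L}s-\frac14\Bigr)\frac{\nu(\Pi)}{\nu}\,W\le-\frac{\nu(\Pi)}{8\nu}\,W .
\]
Averaging over $S$ gives $2\mu_x(J)/C\le2W-\delta W/16=2\theta W$, as required.
\end{proof}

\begin{lemma}\label{lem:no}
If \textup{(N)} holds, then $\log|\HK_{\Gamma_h}|\le C_0\,h\,\theta^h\Lambda T$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
By \eqref{eq:io} we have $i_{xS}=s(i_x+1)+2q$, hence $i_{xS}+2\le s(i_x+2)$.
The root has $i_x=1$.
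It follows that $i_v\le3T$ for all vertices other than $b,c_1,\dots,c_T$.
Moreover $o_{c_t}=1$, $o_b=T+1$, and $o_a=T+2$ for every probe $a$.
Thus $m_v\le3T$ for all $v$.
Also $i_v\le2+3T\Lambda\le5n^2$ for all $v$, so $P\le5n^3$.

In a canonical word the root occurs at most once, and $b$ occurs at most $2T$ times.
Lemma~\ref{lem:decay}, applied to the root and the whole word, shows that a probe marks on average at most $3\theta^hT$ occurrences of $b$.
The only successor of a probe is $b$, so all of its occurrences except possibly the last give distinct marks.
Since $\theta^hT\ge1$, the total number of occurrences of probes is at most $K=4\theta^h\Lambda T$.

We now count canonical words by their scores, using Lemma~\ref{lem:score}.
The sets $I_a$, taken over all probes, form a subset with at most $K$ elements of a fixed set with at most $3\Lambda T$ elements.
For any $0<z\le1$, there are at most $z^{-K}(1+z)^{3\Lambda T}$ such subsets.
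Taking $z=\theta^h$ and using $\theta\ge1/2$, we see that the logarithm of their number is at most $(4h+5)\theta^h\Lambda T$.
The same bound holds for the sets $O_a$.

Each of the other $n_0$ vertices has at most $B_v\le(2P)^{3T}$ possible pairs $(I_v,O_v)$.
Together they contribute $O(Tn_0\log n_0)$ to the logarithm.
This is $O(\theta^h\Lambda T)$, because $\Lambda\ge n_0^2$ and $n_0^{-1/2}\le T^{-1/2}=q^{-h}\le\theta^h$.
\end{proof}

\subsection{Hardness of approximation}

\begin{theorem}\label{thm:hard}
Consider polynomial time algorithms that, given an acyclic oriented graph $\Gamma$ with $n$ vertices, output an estimate of $\log\log|\HK_\Gamma|$.
\begin{enumerate}
\item[(a)] If one of them has bounded error, then $\mathrm P=\mathrm{NP}$.
\item[(b)] If one of them has error $O((\log n)^{1-\varepsilon})$ for some $\varepsilon>0$, then every problem in $\mathrm{NP}$ can be solved in quasi-polynomial time.
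\end{enumerate}
\end{theorem}

\begin{proof}
Let $N=|\Xi|+|\EE|$.
The graph $\Gamma_h$ has $N^{O(h)}$ vertices, and it can be constructed, along with the number $\Lambda T$, in time $N^{O(h)}$.
By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the quantity $\log\log|\HK_{\Gamma_h}|$ is at least $\log(\Lambda T)$ in case (Y), and at most $\log(\Lambda T)-G_h$ in case (N), where
\[
G_h=h\log(1/\theta)-\log(C_0h).
\]
An estimate with error less than $G_h/2$ therefore solves the $\mathrm{NP}$-hard problem of Proposition~\ref{prop:GL}.

For (a), take $h$ to be a sufficiently large constant.
For (b), we may assume that $\varepsilon<1$, and we take $h=\lceil(\log N)^{1/\varepsilon}\rceil$.
Then $\Gamma_h$ has quasi-polynomial size, and $\log n=O(h^{1+\varepsilon})$.
The error is $O(h^{1-\varepsilon^2})$, which is less than $G_h/2$ for large $N$.
\end{proof}

The same graphs show, with no assumption from complexity theory, that the constant in Theorem~\ref{thm:depth} must decay at least exponentially with the depth.
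Indeed, the complete $s$-uniform hypergraph on $2s$ vertices satisfies (N) for some $\delta>0$, and Lemma~\ref{lem:no} applies with that value of $\delta$.
The corresponding graph $\Gamma_h$ has depth $O(h)$, and every probe has $m_a\ge T$.
Hence $\sum_v\log B_v\ge\Lambda T$, while $\log|\HK_{\Gamma_h}|\le C_0h\theta^h\Lambda T$.

\end{document}
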